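# A short proof of Kim's endpoint spectral multiplier theorem on compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Kim proved sharp $L^p\to L^{p,q}$ bounds for spectral multipliers on compact manifolds under a critical Besov condition. We give a short proof for the full range of exponents. It consists of one almost orthogonality estimate, Chebyshev's inequality, and the classical Calderón–Zygmund decomposition.

## 1. Introduction

Let $M$ be a compact manifold without boundary, of dimension $d\ge2$, with a smooth positive density. Let $A\ge 0$ be a self-adjoint classical elliptic pseudodifferential operator of order one, with principal symbol $a$. Assume that every cosphere $\Sigma_y=\{\xi:a(y,\xi)=1\}$ has nonvanishing Gaussian curvature. Put
$$p_0=\frac{2(d+1)}{d+3},\qquad \alpha(v)=d\Big(\frac1v-\frac12\Big).$$
With $I_0=[-1,1]$ and $I_j=\{2^{j-1}<|\tau|\le 2^j\}$ for $j\ge1$, we use the Besov and Lorentz (quasi)norms
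$$\|F\|_{B^2_{\alpha,q}}=\Big\|\big(2^{j\alpha}\|\widehat F\|_{L^2(I_j)}\big)_{j\ge0}\Big\|_{l^q},\qquad 
\|G\|_{p,q}=\big\|\nu\,|\{|G|>\nu\}|^{1/p}\big\|_{L^q(d\nu/\nu)} .$$

**Theorem** (Kim [9, Theorem 1.1]). *Let $1<p<p_0$, $p\le q\le\infty$ and $0\ne\psi\in C_c^\infty(0,\infty)$. Then*
$$\|m(A)f\|_{p,q}\lesssim \sup_{t>0}\|m(t\,\cdot)\psi\|_{B^2_{\alpha(p),q}}\,\|f\|_p .$$

Since $\alpha(p)>1/2$, we take $m$ to be continuous on $(0,\infty)$. If $0$ is an eigenvalue, one sets $m(0)=0$ or adds $|m(0)|$ to the supremum.

### Previous results

Seeger and Sogge [13] proved $L^p$ bounds under a Sobolev condition of order greater than $\alpha(p)$. Weak type bounds for Riesz means at the critical index are due to Christ and Sogge [4], Seeger [11] and Tao [16]. Seeger [11] proved the Theorem with a smaller space in place of $B^2_{\alpha(p),q}$. Lee, Rogers and Seeger [10] obtained the Besov condition for radial multipliers on $\mathbb R^d$, building on Heo, Nazarov and Seeger [7]. Kim [9] extended their result to manifolds and noted that it is sharp among $L^2$-based Besov spaces.

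More recently, Denson [5] characterized the compactly supported multipliers whose dilates are uniformly bounded on $L^p$. His result needs a smaller range of $p$ and a spectrum contained in an arithmetic progression. Beltran, Roos and Seeger [1] proved sparse bounds on $\mathbb R^d$ under the stronger $B^2_{\alpha(p),1}$ condition. To my knowledge, [9] contains the only previous proof of the full Theorem.

### What is new

The contribution of this paper is the proof. Like [9], it starts from the spectral cluster estimates and the Lax–Hörmander parametrix, both stated in Section 2. Beyond these it uses only textbook tools. There are three simplifications.

1. **One almost orthogonality estimate (Lemma 3) treats all cubes, time scales and frequencies.** Its geometric input is ordinary stationary phase. It replaces the second dyadic decomposition, the exceptional sets made of plates, and the density decomposition in [9].
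2. **The Lorentz bound is read off from the distribution function** (Proposition 5). No interpolation of Lorentz spaces is needed.
3. **The input is measured on each cube in $L^r$, with $p<r<p_0$.** The gain needed to sum over frequencies then comes from Hölder's inequality, and the usual Calderón–Zygmund decomposition suffices. This removes Littlewood–Paley theory, Peetre's square function with its atomic decomposition, and the refined $L^1$ estimate that [9] derives from $L^2$ bounds for Fourier integral operators.

Several ideas are borrowed. Using $L^2$ restriction estimates on cubes, and $L^2$ arguments for weak type bounds, goes back to Fefferman and Stein (see [6]) and Christ [3]. Cutting the longer time interval into pieces of the shorter length, in Lemma 2(d), comes from [10, 9]. Related estimates for wave averages appear in [5]. Long times are treated as in [13, 9]. Inequalities with $L^r$ norms on cubes, for Bochner–Riesz type multipliers, appear in [11, 2], and an auxiliary exponent $r>p$ is used to sum frequencies in [1] and in earlier work of Seeger cited there. The majorant in (3.1) is a frequency envelope in Tao's sense.

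### Notation

The letters $\lambda,\ell,\sigma,s,R,S$ denote integer powers of $2$, with $\lambda\ge1$ always. The exponent $N$ may be taken arbitrarily large. We fix a Riemannian distance on $M$, truncated at $1$ if $M$ is disconnected. The Hardy–Littlewood maximal operator is $\mathcal M$.

Triangulate $M$ and map the unit cube onto each $d$-simplex by a bi-Lipschitz map. The images of the dyadic cubes give nested partitions $\mathcal D_\ell$ of $M$, for $\ell\le1$. Each *cube* $Q\in\mathcal D_\ell$ has $\operatorname{diam}Q\lesssim\ell$ and $|Q|\approx\ell^d$, and we write $\ell_Q=\ell$.

## 2. The wave kernel

We use the following two classical results.

**Spectral cluster estimates** ([14, 4, 12]; see [15, §5.1]). For $1\le v\le p_0$ and $n\ge0$,
$$\|\mathbf 1_{[n,n+1)}(A)\|_{L^v\to L^2}\lesssim(1+n)^{\alpha(v)-1/2}.\tag{2.1}$$

**The parametrix** ([8]; see [15, §4.1]). Let $y$ range over a compact subset of a chart; finitely many such sets cover $M$. For each small $\delta>0$ there is $t_0>0$ such that, for $|t|\le t_0$, the kernel of $e^{itA}$ is a smooth function of $(t,x,y)$ plus
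$$\int_{\mathbb R^d} e^{i(\varphi(x,y,\xi)+ta(y,\xi))}B_0(t,x,y,\xi)\,d\xi .\tag{2.2}$$
Here $B_0$ is a symbol of order $0$ that vanishes for $|x-y|\ge\delta$. The real phase $\varphi$ is independent of $\delta$, smooth for $\xi\ne0$, homogeneous of degree one in $\xi$, and equal to $(x-y)\cdot\xi+O(|x-y|^2|\xi|)$.

We first choose $\delta$. Write $x=y+h\theta$ with $h\ge0$ and $|\theta|=1$. For $\omega\in\Sigma_y$, the function $h^{-1}\varphi(x,y,\omega)$ is smooth up to $h=0$, where it equals $\theta\cdot\omega$. The surface $\Sigma_y$ has nonvanishing curvature and bounds a convex body with $0$ in its interior. So $\omega\mapsto\theta\cdot\omega$ has exactly two critical points on $\Sigma_y$, both nondegenerate and with nonzero critical values.

By the implicit function theorem and compactness, this persists for small $h$, with smooth critical values $c_\pm(h,\theta,y)$. Put $\rho_\pm=hc_\pm$. We fix $\delta$ so small that for $0<h\le2\delta$ this description holds and
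$$|\rho_\pm|\approx h,\qquad|\partial_h\rho_\pm|\approx1,\qquad|\nabla_x\rho_\pm|\lesssim1,\qquad|\nabla_\xi\varphi|\approx h.\tag{2.3}$$
The Theorem and these properties are preserved when $A$ and $m$ are replaced by $\epsilon A$ and $m(\cdot/\epsilon)$. We may therefore assume $t_0=4$.

**Lemma 1.** *Let $\zeta\in C_c^\infty(0,\infty)$ and $|t|\le2$, and let $K_t$ be the kernel of $\zeta(A/\lambda)e^{itA}$. There is a constant $C_0\ge1$ such that*
$$|K_t(x,y)|+\lambda^{-1}|\nabla_yK_t(x,y)|\lesssim\lambda^d(1+\lambda\operatorname{dist}(x,y))^{-N}\quad\text{if }\operatorname{dist}(x,y)\ge C_0|t|.\tag{2.4}$$
*If $1/\lambda\le\sigma\le\ell\le1$ and $I\subset[-2\ell,2\ell]$ is a closed interval of length $\sigma$, then for every $y$,*
$$\sum_{Z\in\mathcal D_\sigma}\sup_{x\in Z}\int_I|K_t(x,y)|\,dt\lesssim\lambda^{d-1}\Big(1+\frac{\ell}{\lambda\sigma^2}\Big)^{(d-1)/2}.\tag{2.5}$$

*Proof.* Call a kernel *negligible* if it and its $y$-gradient are $O(\lambda^{-N})$ for all $N$. Negligible kernels satisfy both estimates.

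*Frequency localization.* Write
$$\zeta(A/\lambda)e^{itA}=\frac1{2\pi}\int\widehat\zeta(v)e^{i(t+v/\lambda)A}\,dv.$$
Insert the factor $\chi(t+v/\lambda)$, where $\chi\in C_c^\infty(-4,4)$ equals $1$ on $[-3,3]$. The error is $G(A)$ with $G(\mu)=O(\lambda^{-N}(1+\mu)^{-N})$. It is negligible by ellipticity and Sobolev embedding.

For $F\in C_c^\infty(\mathbb R)$ and $\mu\notin\operatorname{supp}\zeta$ we have
$$\int\widehat\zeta(v)e^{iv\mu}F(t+v/\lambda)\,dv=O\big(\lambda^{-N}(1+|\mu|)^{-N}\big),$$
and likewise for the $\mu$-derivative. Indeed, integration by parts gives the decay in $\mu$. Taylor expansion of $F$ gives the decay in $\lambda$, because all moments of $\widehat\zeta(v)e^{iv\mu}$ vanish.

Taking $\mu=0$ shows that the smooth remainder of the parametrix contributes a negligible kernel. In (2.2), put $\xi=\lambda\eta$ and take $\mu=a(y,\eta)$. We find that, up to a negligible kernel, $K_t$ equals
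$$K_t'(x,y)=\lambda^d\int e^{i\lambda(\varphi(x,y,\eta)+ta(y,\eta))}B_\lambda(t,x,y,\eta)\,d\eta .$$
The amplitudes $B_\lambda$ are bounded in $C^\infty$ and supported where $|\eta|\approx1$ and $h=|x-y|\le\delta$.

*Proof of (2.4).* If $C_0$ is large, the phase $\varphi+ta$ has $\eta$-gradient of size $\approx h$, and all its $\eta$-derivatives are $O(h)$. Integrate by parts. A $y$-derivative costs a factor $\lambda$.

*Proof of (2.5).* Write $\eta=u\omega$ with $u\approx1$ and $\omega\in\Sigma_y$. By stationary phase [15, Chapter 1], the $\omega$-integral has the form
$$\sum_\pm e^{i\lambda u(t+\rho_\pm)}B_\pm(u),\qquad|\partial_u^kB_\pm|\lesssim_k(1+\lambda h)^{-(d-1)/2},$$
with $B_\pm$ supported where $u\approx 1$. (For $\lambda h\le1$ this is trivial.) Integrate by parts in $u$, and use $1+\lambda|t|\lesssim(1+\lambda h)(1+\lambda|t+\rho_\pm|)$. This gives
$$|K'_t(x,y)|\lesssim\lambda^d(1+\lambda|t|)^{-(d-1)/2}\sum_\pm(1+\lambda|t+\rho_\pm|)^{-N}.$$
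Let $\tau$ be the point of $I$ nearest to $0$. Since $\lambda\ge1/\sigma$,
$$\int_I|K'_t(x,y)|\,dt\lesssim\frac{\lambda^{d-1}}{(1+\lambda|\tau|)^{(d-1)/2}}\sum_\pm w_\pm(x),\qquad w_\pm=\Big(1+\frac{|\tau+\rho_\pm|}{\sigma}\Big)^{-d-1}.$$

In each $Z\in\mathcal D_\sigma$ that meets $\{h\le\delta\}$, choose any point $x_Z$ of that set. The balls $\{|x-x_Z|\le\delta\sigma\}$ have bounded overlap. By (2.3), $w_\pm$ is comparable to $w_\pm(x_Z)$ on each of them. Polar coordinates and the substitution $h\mapsto\rho_\pm$ therefore give
$$\sum_Zw_\pm(x_Z)\lesssim\sigma^{-d}\int_{h\le2\delta}w_\pm\,dx\lesssim\sigma^{-d}\int_{\mathbb R}\frac{|\rho|^{d-1}\,d\rho}{(1+|\tau+\rho|/\sigma)^{d+1}}\lesssim\Big(1+\frac{|\tau|}\sigma\Big)^{d-1}.$$
Finally, $(1+|\tau|/\sigma)^2/(1+\lambda|\tau|)\lesssim1+\ell/(\lambda\sigma^2)$. ∎

## 3. Decomposition of the multiplier

Fix $r$ with $p<r<p_0$, and put
$$\alpha=\alpha(p)>\tfrac12,\qquad\gamma=\alpha(p)-\alpha(r)=\frac dp-\frac dr>0 .$$

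Up to constants, the supremum in the Theorem does not depend on $\psi$. Indeed, any other cutoff is a finite sum $\sum\chi_i\,\psi(t_i\,\cdot)$ with $\chi_i\in C_c^\infty$, and dilations and multiplication by $\chi_i$ are bounded on $B^2_{\alpha,q}$. So we take $\psi$ real and supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\psi(2^{-j}\mu)^2=1$ for $\mu>0$. We normalize the supremum to be $1$.

Let $m_\lambda=m(\lambda\,\cdot)\psi$ and
$$T=\sum_{\lambda\ge1}m_\lambda(A/\lambda)\psi(A/\lambda).$$
The operator $m(A)-T$ involves only the finitely many eigenvalues in $[0,1]$, so its kernel is $O(1)$. It remains to estimate $T$.

For $\ell=2^j/\lambda$ with $j\ge0$, define
$$\kappa_{\lambda,\ell}=2^{-j}+\sum_{i\ge0}2^{-|i-j|}\,2^{i\alpha}\|\widehat{m_\lambda}\|_{L^2(I_i)} .$$
These positive numbers satisfy
$$\|(\kappa_{\lambda,\ell})_\ell\|_{l^q}\lesssim1,\qquad\kappa_{\lambda,2\ell}\le2\kappa_{\lambda,\ell}.\tag{3.1}$$
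Split the integral $m_\lambda(A/\lambda)=\frac\lambda{2\pi}\int\widehat{m_\lambda}(\lambda t)e^{itA}dt$ into the regions $\lambda t\in I_j$. This gives
$$T=\sum_\lambda\sum_{\ell\ge1/\lambda}T_{\lambda,\ell},\qquad T_{\lambda,\ell}=\kappa_{\lambda,\ell}(\lambda\ell)^{-\alpha}U_{\lambda,\ell},\qquad U_{\lambda,\ell}=\int b_{\lambda,\ell}(t)\,\psi(A/\lambda)e^{itA}\,dt,$$
where
$$\operatorname{supp}b_{\lambda,\ell}\subset[-\ell,\ell],\qquad\|b_{\lambda,\ell}\|_2\le\lambda^{1/2},\qquad\|b_{\lambda,\ell}\|_1\lesssim(\lambda\ell)^{1/2}.$$

**Lemma 2.**

(a) *Every subseries of $\sum T_{\lambda,\ell}$ converges strongly and unconditionally on $L^2$, to an operator of norm $O(1)$.*

(b) *For $1\le v\le p_0$ we have $\|U_{\lambda,\ell}\|_{L^v\to L^2}\lesssim\lambda^{\alpha(v)}(1+\ell)^{1/2}$.*

*In the next two parts, let $1/\lambda\le\sigma\le\ell\le1$.*

(c) *If $\operatorname{dist}(x,y)\ge2C_0\ell$, the kernels of $U_{\lambda,\ell}$ and $U_{\lambda,\sigma}^*U_{\lambda,\ell}$ are $O(\lambda^d(\lambda\operatorname{dist}(x,y))^{-N})$.*

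(d) *For every $y$,*
$$\sum_{Z\in\mathcal D_\sigma}\sup_{x\in Z}|U_{\lambda,\sigma}^*U_{\lambda,\ell}(x,y)|\lesssim\lambda^d\Big(\frac\ell\sigma\Big)^{d/2}\Big(\frac\sigma\ell+\frac1{\lambda\sigma}\Big)^{(d-1)/2}.$$

*Proof.* (a) The multiplier of $T_{\lambda,\ell}$ is $O((\lambda\ell)^{1/2-\alpha}|\psi(\mu/\lambda)|)$. The sum of these bounds is $O(1)$, uniformly in $\mu$.

(b) Let $F(\mu)=\int b_{\lambda,\ell}(t)e^{it\mu}dt$. By Plancherel's theorem,
$$\sum_n\sup_{[n,n+1]}|F|^2\le\int\big(|F|^2+2|FF'|\big)\lesssim(1+\ell)\lambda .$$
By orthogonality and (2.1) for $n\le2\lambda$, we get $\|U_{\lambda,\ell}f\|_2^2\lesssim(1+\ell)\lambda\cdot\lambda^{2\alpha(v)-1}\|f\|_v^2$.

(c) We have
$$U_{\lambda,\sigma}^*U_{\lambda,\ell}=\int_{-2\ell}^{2\ell}c(t)\,\psi^2(A/\lambda)e^{itA}\,dt,\qquad c(t)=\int b_{\lambda,\ell}(t+u)\overline{b_{\lambda,\sigma}(u)}\,du .$$
Both $\|b_{\lambda,\ell}\|_1$ and $\|c\|_1$ are $O(\lambda\ell)$, hence $O(\lambda\operatorname{dist}(x,y))$. Apply (2.4).

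(d) Cut $[-2\ell,2\ell]$ into $4\ell/\sigma$ intervals $I$ of length $\sigma$, and let $3I$ denote the concentric triple of $I$. Two applications of Cauchy–Schwarz give
$$\sum_I\sup_I|c|\le\lambda^{1/2}\sum_I\|b_{\lambda,\ell}\|_{L^2(3I)}\lesssim\lambda(\ell/\sigma)^{1/2}.$$
Multiply this by the bound (2.5). ∎

## 4. Almost orthogonality

Let $Q$ be a cube with $\ell_Q\ge1/\lambda$. A *$(\lambda,Q)$-packet* is a function
$$u=U_{\lambda,\ell_Q}g,\qquad\text{where } g=0\text{ outside }Q\text{ and }\|g\|_r\le\lambda^{-\alpha(r)}\ell_Q^{d/2}.$$

**Lemma 3.** *Let $E$ be a finite set of pairs $(\lambda,Q)$, and let $u_{\lambda,Q}$ be a $(\lambda,Q)$-packet for each pair. Then*
$$\|u_{\lambda,Q}\|_1\lesssim|Q|,\qquad\Big\|\sum_Eu_{\lambda,Q}\Big\|_2^2\lesssim\sum_E|Q| .$$

*Proof.* The spectral supports $[\lambda/2,2\lambda]$ have bounded overlap, so we may fix $\lambda$ and omit it from the notation.

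Multiply distances by $\lambda$ and the measure by $\lambda^d$. Both claims are invariant under this change, and kernels are divided by $\lambda^d$. Index the cubes and operators by the new lengths $R=\lambda\ell$ and $S=\lambda\sigma$, where $1\le S\le R$. For $Q\in\mathcal D_R$ we then have $u_Q=U_Rg_Q$. Hölder's inequality and Lemma 2(b) give
$$\|g_Q\|_r\le R^{d/2},\qquad\|g_Q\|_1\lesssim R^d,\qquad\|U_R\|_{L^v\to L^2}\lesssim1\quad(1\le v\le p_0).\tag{4.1}$$
By Lemma 2(c),
$$|U_R(x,y)|+|U_S^*U_R(x,y)|\lesssim\operatorname{dist}(x,y)^{-d-1}\quad\text{if }\operatorname{dist}(x,y)\ge2C_0R.\tag{4.2}$$

*The $L^1$ bound.* Use Cauchy–Schwarz within distance $2C_0R$ of $Q$, and (4.2) elsewhere. This gives
$$\|u_Q\|_1\lesssim R^{d/2}\|u_Q\|_2+\|g_Q\|_1\lesssim R^d.$$

*The $L^2$ bound.* For $Z,Z'\in\mathcal D_S$ and any $f$,
$$|\langle U_S(f\mathbf 1_Z),U_S(f\mathbf 1_{Z'})\rangle|\lesssim\Big(1+\frac{\operatorname{dist}(Z,Z')}S\Big)^{-d-1}\|f\|_{L^{p_0}(Z)}\|f\|_{L^{p_0}(Z')} .$$
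For nearby cubes this follows from (4.1). For distant cubes it follows from (4.2) and $\|f\|_{L^1(Z)}\lesssim S^{d/2}\|f\|_{L^{p_0}(Z)}$. Summing gives $\|U_Sf\|_2^2\lesssim\sum_Z\|f\|^2_{L^{p_0}(Z)}$. By duality,
$$\sum_{Z\in\mathcal D_S}\|U_S^*f\|_{L^{p_0'}(Z)}^2\lesssim\|f\|_2^2.\tag{4.3}$$

Fix $Q\in\mathcal D_R$. Let $\mathcal N$ be the set of cubes $Z\in\mathcal D_S$ within distance $2C_0R$ of $Q$, so that $\#\mathcal N\lesssim(R/S)^d$. By Cauchy–Schwarz, (4.3) and (4.1),
$$\sum_{Z\in\mathcal N}\|U_S^*U_Rf\|_{L^{p_0'}(Z)}\lesssim(R/S)^{d/2}\|f\|_{p_0}.$$
By Lemma 2(d),
$$\sum_{Z\in\mathcal N}\|U_S^*U_Rf\|_{L^\infty(Z)}\lesssim(R/S)^{d/2}\Big(\frac SR+\frac1S\Big)^{(d-1)/2}\|f\|_1 .$$
Since $1<r<p_0$, the Riesz–Thorin theorem for mixed norms gives, for some $\varepsilon>0$,
$$\sum_{Z\in\mathcal N}\|U_S^*U_Rf\|_{L^{r'}(Z)}\lesssim(R/S)^{d/2}\Big(\frac SR+\frac1S\Big)^{\varepsilon}\|f\|_r .$$

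Set $g_Z=0$ for cubes that do not occur in $E$. Take $f=g_Q$ and use $\|g_Z\|_r\le S^{d/2}$ to get
$$\sum_{Z\in\mathcal N}|\langle u_Q,u_Z\rangle|\lesssim R^d\Big(\frac SR+\frac1S\Big)^\varepsilon .$$
For the remaining cubes, (4.1) and (4.2) give
$$\sum_{Z\in\mathcal D_S\setminus\mathcal N}|\langle u_Q,u_Z\rangle|\lesssim R^d\sum_{Z\in\mathcal D_S\setminus\mathcal N}\frac{S^d}{\operatorname{dist}(Z,Q)^{d+1}}\lesssim R^{d-1}.$$
Summing both bounds over dyadic $S\in[1,R]$ yields
$$\sum_{Z:\ \ell_Z\le\ell_Q}|\langle u_Q,u_Z\rangle|\lesssim|Q|.$$
Now expand $\|\sum u_Q\|_2^2$ and use symmetry. ∎

Put $\Psi(x)=\min(x,x^r)$ for $x\ge0$.

**Corollary 4.** *For packets as in Lemma 3, coefficients $c_{\lambda,Q}\ge0$ and $\nu>0$,*
$$\Big|\Big\{\Big|\sum_Ec_{\lambda,Q}u_{\lambda,Q}\Big|>\nu\Big\}\Big|\lesssim\sum_E|Q|\,\Psi(c_{\lambda,Q}/\nu).$$

*Proof.* We may take $\nu=1$. Call the right side $X$. The terms with $c_{\lambda,Q}>1$ have total $L^1$ norm $O(X)$.

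For $n\ge0$, let $E_n$ be the set of pairs with $2^{-n-1}<c_{\lambda,Q}\le2^{-n}$. For these pairs, $2^nc_{\lambda,Q}u_{\lambda,Q}$ is again a packet. Hence
$$\Big\|\sum_{E_n}c_{\lambda,Q}u_{\lambda,Q}\Big\|_2\lesssim2^{-n}\Big(\sum_{E_n}|Q|\Big)^{1/2}\lesssim2^{-n(1-r/2)}X^{1/2}.$$
Since $r<2$, the sum of all terms with $c_{\lambda,Q}\le1$ has $L^2$ norm $O(X^{1/2})$. Apply Chebyshev's inequality to each of the two parts. ∎

## 5. The Lorentz estimate

**Proposition 5.** *Let $s\ge1$. For $\lambda\ge s$, let $g_\lambda$ be bounded functions, only finitely many of them nonzero. Then*
$$\Big\|\sum_{\lambda\ge s}\ \sum_{\ell\ge s/\lambda}T_{\lambda,\ell}\,g_\lambda\Big\|_{p,q}\lesssim s^{-\gamma}\Big(\sum_{\lambda\ge s}\ \sum_{Z\in\mathcal D_{s/\lambda}}|Z|\,\|g_\lambda\|_{L^\infty(Z)}^p\Big)^{1/p}.$$

*Proof.* For $Z\in\mathcal D_{s/\lambda}$ put $\beta_{\lambda,Z}=\lambda^{-\gamma}\|g_\lambda\|_{L^r(Z)}$. Since $|Z|\approx(s/\lambda)^d$,
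$$\beta_{\lambda,Z}\lesssim s^{-\gamma}|Z|^{1/p}\|g_\lambda\|_{L^\infty(Z)} .$$
So it suffices to bound the left side by $C\|\beta\|_{l^p}$.

*Terms with $\ell>1$.* By Lemma 2(b), $\|T_{\lambda,\ell}\|_{L^r\to L^2}\lesssim\lambda^{-\gamma}\ell^{1/2-\alpha}$, which is summable in $\ell$. By almost orthogonality in $\lambda$, the sum of these terms has $L^2$ norm at most a constant times
$$\Big(\sum_\lambda\Big(\sum_Z\beta_{\lambda,Z}^r\Big)^{2/r}\Big)^{1/2}\le\|\beta\|_{l^p}.$$
This suffices, because $L^2(M)\subset L^{p,q}(M)$.

*Terms with $\ell\le1$.* Call their sum $G$. In the term $T_{\lambda,\ell}g_\lambda$, split $g_\lambda$ over the cubes $Q\in\mathcal D_\ell$. Then $T_{\lambda,\ell}(g_\lambda\mathbf 1_Q)$ is a $(\lambda,Q)$-packet multiplied by
$$c_{\lambda,Q}=\kappa_{\lambda,\ell}(\lambda\ell)^{-\alpha}\lambda^{\alpha(r)}\ell^{-d/2}\|g_\lambda\|_{L^r(Q)}=\kappa_{\lambda,\ell}\,\ell^{-d/p}\Big(\sum_{Z\subset Q}\beta_{\lambda,Z}^r\Big)^{1/r}.$$
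The function $x\mapsto\Psi(x^{1/r})=\min(x^{1/r},x)$ is concave and vanishes at $0$, so it is subadditive. Therefore
$$\Psi(c_{\lambda,Q}/\nu)\le\sum_{Z\subset Q}\Psi\big(\kappa_{\lambda,\ell}\ell^{-d/p}\beta_{\lambda,Z}/\nu\big).$$
For each $\ell\in[s/\lambda,1]$, each $Z$ lies in exactly one $Q\in\mathcal D_\ell$. Omit the pairs with $\beta_{\lambda,Z}=0$, and put
$$H(x)=x^{-p}\Psi(x)=\min(x^{1-p},x^{r-p}).$$
Corollary 4 now gives
$$\nu^p|\{|G|>\nu\}|\lesssim\sum_{\lambda,Z}\beta_{\lambda,Z}^p\sum_\ell\kappa_{\lambda,\ell}^p\,H\big(\kappa_{\lambda,\ell}\ell^{-d/p}\beta_{\lambda,Z}/\nu\big).\tag{5.1}$$

Fix $(\lambda,Z)$ and write $k(\nu,\ell)$ for the factor $H(\cdots)$ in (5.1). Since $1<p<r$, the function $H$ decays like a power at both $0$ and $\infty$. By (3.1), the number $\kappa_{\lambda,\ell}\ell^{-d/p}$ decreases by a factor of at least $2^{d/p-1}>1$ when $\ell$ doubles. Thus
$$\sup_\ell\int_0^\infty k(\nu,\ell)\frac{d\nu}\nu\lesssim1,\qquad\sup_\nu\sum_\ell k(\nu,\ell)\lesssim1 .$$
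Since $q/p\ge1$, Schur's test and (3.1) show that the inner sum in (5.1) has $L^{q/p}(d\nu/\nu)$ norm $O(1)$. Take this norm on both sides of (5.1). The triangle inequality gives $\|G\|_{p,q}^p\lesssim\sum\beta_{\lambda,Z}^p$. ∎

## 6. Proof of the Theorem

By density, we may assume that $f$ is a finite linear combination of indicator functions of cubes, and that $\|f\|_p=1$. We must show that $\|Tf\|_{p,q}\lesssim1$.

**Step 1: the Calderón–Zygmund decomposition.** For $n\ge0$, let $\mathcal W_n$ be the family of maximal cubes on which the mean of $|f|$ exceeds $2^n$, and let $\Omega_n$ be their union. Define $f^{(n)}$ by replacing $f$ with its mean on each $W\in\mathcal W_n$.

Then $|f^{(n)}|\lesssim2^n$. On a cube $W\in\mathcal W_n$ this follows by comparison with its parent, or from $\|f\|_p=1$ if $W\in\mathcal D_1$. Also $f^{(n)}=f$ for large $n$. The difference $f^{(n+1)}-f^{(n)}$ vanishes outside $\Omega_n$ and has mean zero on each $W\in\mathcal W_n$. So we have a finite decomposition
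$$f=f^{(0)}+\sum_Wf_W,\qquad f_W=\sum_{n:\,W\in\mathcal W_n}\big(f^{(n+1)}-f^{(n)}\big)\mathbf 1_W,\qquad\int f_W=0 .$$
Put $h_W=\|f_W\|_\infty$. Then $\sum_Wh_W\mathbf 1_W\lesssim\sum_n2^n\mathbf 1_{\Omega_n}\lesssim\mathcal Mf$, and hence
$$\sum_Wh_W^p|W|\le\Big\|\sum_Wh_W\mathbf 1_W\Big\|_p^p\lesssim1.\tag{6.1}$$
By Lemma 2(a), $\|Tf^{(0)}\|_2\lesssim1$, which disposes of $f^{(0)}$.

For $\sigma\le1$ set
$$F_\sigma=\sum_{W\in\mathcal D_\sigma}f_W,\qquad V_\sigma=\sum_\lambda\ \sum_{1/\lambda\le\ell<\sigma}T_{\lambda,\ell}.$$
The operator $T-V_\sigma$ consists of the terms with $\ell\ge s/\lambda$, where $s=\max(\lambda\sigma,1)$. Grouping by $s$, which Lemma 2(a) permits, we obtain
$$T(f-f^{(0)})=\sum_WV_{\ell_W}f_W+\sum_{s\ge1}G_s,\qquad G_s=\sum_{\lambda\ge s}\ \sum_{\ell\ge s/\lambda}T_{\lambda,\ell}\,g_{\lambda,s}.\tag{6.2}$$
Here
$$g_{\lambda,s}=F_{s/\lambda}\quad(s\ge2),\qquad g_{\lambda,1}=\zeta(A/\lambda)\sum_{\sigma\le1/\lambda}F_\sigma ,$$
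where $\zeta\in C_c^\infty(0,\infty)$ equals $1$ on $[1/2,2]$. We may insert $\zeta$ because $T_{\lambda,\ell}=T_{\lambda,\ell}\,\zeta(A/\lambda)$.

**Step 2: the local terms.** By Lemma 2(a), the operators $V_\sigma$ are uniformly bounded on $L^2$. By Lemma 2(c), for $\operatorname{dist}(x,y)\ge2C_0\sigma$,
$$|V_\sigma(x,y)|\lesssim\sum_{\lambda>1/\sigma}\lambda^{-1}\operatorname{dist}(x,y)^{-d-1}\lesssim\sigma\operatorname{dist}(x,y)^{-d-1}.$$
Let $v\in L^{p'}$. Use the $L^2$ bound within distance $2C_0\ell_W$ of $W$, and the kernel bound elsewhere. This gives
$$|\langle V_{\ell_W}f_W,v\rangle|\lesssim h_W|W|\inf_W(\mathcal M|v|^2)^{1/2}.$$
By (6.1), and because $p'>2$,
$$\sum_W|\langle V_{\ell_W}f_W,v\rangle|\lesssim\int\Big(\sum_Wh_W\mathbf 1_W\Big)(\mathcal M|v|^2)^{1/2}\lesssim\|v\|_{p'} .$$
So the first sum in (6.2) has norm $O(1)$ in $L^p$, and hence in $L^{p,q}$.

**Step 3: the terms $G_s$.** For $s\ge2$, Proposition 5 and (6.1) give at once
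$$\|G_s\|_{p,q}\lesssim s^{-\gamma}\Big(\sum_Wh_W^p|W|\Big)^{1/p}\lesssim s^{-\gamma}.$$

For $s=1$ we use $\int f_W=0$ and the gradient bound in (2.4) with $t=0$. If $\sigma\le1/\lambda$ and $x\in Z\in\mathcal D_{1/\lambda}$, then
$$|\zeta(A/\lambda)F_\sigma(x)|\lesssim\lambda\sigma\int\frac{\lambda^d\,|F_\sigma(y)|\,dy}{(1+\lambda\operatorname{dist}(x,y))^{d+1}}\lesssim\lambda\sigma\inf_Z\mathcal MF_\sigma .$$
Proposition 5, the maximal theorem, Young's inequality for sequences and (6.1) now give
$$\|G_1\|_{p,q}^p\lesssim\sum_\lambda\Big(\sum_{\sigma\le1/\lambda}\lambda\sigma\|F_\sigma\|_p\Big)^p\lesssim\sum_\sigma\|F_\sigma\|_p^p\lesssim1 .$$

Since $p>1$, the quasinorm $\|\cdot\|_{p,q}$ is equivalent to a norm. We may therefore sum over dyadic $s$ in (6.2), and we conclude that $\|Tf\|_{p,q}\lesssim1$. ∎
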